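\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\Wp}{W^1_{\wick{p}}}
\DeclareMathOperator{\Law}{Law}

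\begin{document}

\title{A short proof of ergodicity for the hyperbolic $P(\Phi)_2$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit Tolomeo's theorem on the singular stochastic damped wave equation $u_{tt}+u_t+(1-\Delta)u+\wick{p(u)}=\sqrt2\xi$ on $\T^2$. It states that the Gibbs measure $\rho$ is ergodic, and that it is the only invariant measure under which $\|\wick{p(u)}\|_{H^{-\eps}}$ is integrable. We give a short proof of the full statement.

Both assertions are deduced from one fact: $\rho$ is absolutely continuous with respect to every invariant measure in this class. This follows from a single Girsanov shift, started from a suitably coupled pair of random initial data. The theory of couplings restricted to a group action, the space of orbits and the zero-one law used in the original proof are no longer needed.
\end{abstract}

\maketitle
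\tableofcontents

\section{Introduction}

Let $P$ be a real polynomial of degree $2k\ge2$ with positive leading coefficient, and let $p=P'$. This paper is concerned with the $P(\Phi)_2$ measure on $\T^2=(\R/2\pi\Z)^2$, whose formal expression is
\[
\frac1Z\exp\Big(-\int_{\T^2}\wick{P(u)}-\frac12\int_{\T^2}u(1-\Delta)u\Big)\,du .
\]
The colons stand for Wick renormalisation, which is recalled in Section \ref{sec:wick}.

Stochastic quantisation, proposed by Parisi and Wu \cite{PW}, studies such a measure as the equilibrium of a stochastic evolution. The parabolic evolution was constructed by Da Prato and Debussche \cite{DD}, and Tsatsoulis and Weber \cite{TW} proved that it is uniquely ergodic. Its hyperbolic counterpart is the kinetic Langevin equation
\begin{equation}\label{SDNLW}\tag{SDNLW}
u_{tt}+u_t+(1-\Delta)u+\wick{p(u)}=\sqrt2\,\xi ,
\end{equation}
where $\xi$ is a space-time white noise. We write $\bu=(u,u_t)$, use the same convention for other bold letters, and set $\cH^s=H^s\times H^{s-1}$. The local theory is due to Gubinelli, Koch and Oh \cite{GKO}. In a later work with Tolomeo \cite{GKOT}, they showed that \eqref{SDNLW} preserves the Gibbs measure $\rho$, the product of the $P(\Phi)_2$ measure in $u$ and of the white noise measure in $u_t$. Our goal is a short proof of the following result.

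\begin{theorem}[Tolomeo {\cite[Theorem 1.1]{T}}]\label{main}
Let $0<\eps\le\eps_k$, with $\eps_k$ as in Remark \ref{rk:eps}. Then $\rho$ is ergodic for the Markov semigroup of \eqref{SDNLW}, and it is the only invariant measure in the class
\[
\Wp:=\Big\{\mu\in\mathcal P(\cH^{-\eps}):\ \int\|\wick{p(u)}\|_{H^{-\eps}}\,d\mu(\bu)<\infty\Big\}.
\]
\end{theorem}

\subsection{The lack of smoothing and earlier work}

The wave propagator does not regularise its initial data. As Tolomeo observed in his work on the one-dimensional model \cite{T1}, this destroys the strong Feller property in the natural topology. A standard substitute is asymptotic coupling, in which the noise is shifted so as to bring two solutions together as $t\to\infty$; see \cite{EMS,H,HMS,GMR}. Forlano and Tolomeo \cite{FT} used ideas of this kind for the cubic equation on $\T^2$ with a smoother noise. For \eqref{SDNLW}, the shift constructed in \cite{T} applies only when the two data differ by an element of $\cH^{1-\eps}$. Two independent samples of $\rho$ almost never do.

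To exploit such a shift, \cite{T} develops a theory of asymptotic couplings restricted to the action of a group. Its support theorems show that mutually singular invariant measures remain singular on the space of orbits of $\cH^{1-\eps}$. To apply them, one builds a state space that is not known to be Borel, transfers the semigroup and the measures to it, and proves a quantitative coupling estimate by comparing two Girsanov densities. Ergodicity then comes from Kolmogorov's zero-one law, and uniqueness from a second argument on the space of orbits.

We know of no other proof of Theorem \ref{main}. For the quartic interaction, Barashkov, Di Ges\`u and Laarne \cite{BDL} recently obtained exponential convergence in $L^2(\rho)$, using hypocoercivity, a log-Sobolev inequality and spectral bounds for random Schr\"odinger operators. This is stronger than ergodicity for that model, but it does not address invariant measures singular to $\rho$.

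\subsection{Coupling the initial data}

The two initial data do not have to be independent, and one of them can always be sampled from $\rho$. These two observations lead to the statement
\begin{equation}\label{key}
\rho\ll\mu\qquad\text{for every invariant }\mu\in\Wp .
\end{equation}
Ergodicity follows by taking for $\mu$ the measure $\rho$ conditioned on an invariant set. Uniqueness follows because no two measures as in \eqref{key} can be mutually singular.

To prove \eqref{key}, we first run the linear equation and the $\mu$-stationary solution with the same noise for a long time. After a reweighting, this gives random data $(\bx,\by)$ with
\[
\Law(\bx)=\rho,\qquad \Law(\by)\ll\mu,\qquad \by-\bx\in\cH^{1-\eps}.
\]
We then steer the solution starting from $\by$ towards the one starting from $\bx$. The laws of the steered solution are absolutely continuous with respect to $\mu$, uniformly in time, and they converge to $\rho$. Hence $\rho\ll\mu$.

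The whole argument uses Borel measures on the original state space, and the shift only needs to have finite energy almost surely. Two ideas are taken from \cite{T}. One is to absorb a regularised part of the nonlinearity into the noise, at a scale that depends on the current size of the Wick powers \cite[Lemma 3.9]{T}. The other is to use the moment condition in a weak limit of Duhamel's formula \cite[Proposition 3.17]{T}. Both are carried out below from scratch. The simplification comes from feeding the second directly into the first in order to obtain \eqref{key}. This bypasses all the steps of \cite{T} listed in the second paragraph of Section 1.1.

\subsection{Structure of the paper}
\begin{description}
\item[Section 2] We prove three elementary lemmas that do not involve the equation.
\item[Section 3] We recall the model in 3.1 and 3.2, build the shift in 3.3, couple the initial data in 3.4, and prove \eqref{key} and Theorem \ref{main} in 3.5.
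\end{description}

\subsection{Further remarks}

\begin{remark}\label{rk:eps}
We may take any $\eps_k\le\frac1{2k}$ that is small enough for the local theory of Section \ref{sec:flow}. This covers the range of \cite{T}. Indeed, \cite[Remark 1.4]{T} requires the inequality $\|u^{2k-1}\|_{H^\eps}\lesssim\|u\|_{H^{1-\eps}}^{2k-1}$, which forces $\eps\le\frac1{2k}$ by scaling.
\end{remark}

\begin{remark}
We adopt the definitions of \cite{T}, but use none of the results proved there. Besides textbook facts and the fractional Leibniz rule, we quote only Proposition \ref{gauss} and Theorem \ref{wp}. These concern the construction of the measure and of the dynamics, which the statement of Theorem \ref{main} presupposes.
\end{remark}

\section{Asymptotic couplings and absolute continuity}\label{sec:abstract}

\subsection{Assumptions}

Let $B$ be a cylindrical Wiener process on $L^2(\T^2)$ with respect to a filtration $(\cF_t)_{t\ge0}$, and let $\xi=\partial_tB$. We identify $\xi$ with the path $B\in C(\R_+;H^{-2})$, and $\xi+h$ with $B+\int_0^\cdot h$.

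Let $(X,d)$ be a Polish space and let $\infty\notin X$ be a cemetery state. For every $t>0$ we are given a Borel map $(x,\xi)\mapsto\Phi_t(x,\xi)\in X\cup\{\infty\}$. We set $P_tf(x)=\E f(\Phi_t(x,\xi))$, with the convention $f(\infty)=0$. A finite Borel measure $\mu$ on $X$ is \emph{invariant} if $P_t^*\mu=\mu$ for all $t$. In that case $\Phi_t\ne\infty$ almost everywhere for $\mu\otimes\Law(\xi)$. An invariant probability measure $\rho$ is \emph{ergodic} if $\rho(E)\in\{0,1\}$ whenever $P_t\one_E=\one_E$ holds $\rho$-a.e.\ for all $t$.

\subsection{A criterion for absolute continuity}

The next lemma is a one-sided relative of the generalised coupling criteria of Hairer, Mattingly and Scheutzow \cite[Theorem 1.1]{HMS} and of Scheutzow \cite[Theorem 3.1]{Sch}.

\begin{lemma}\label{criterion}
Let $\mu,\rho$ be probability measures on $X$, with $\mu$ invariant. Suppose that there are random variables $(y,\xi')$ and $(x_t)_{t>0}$ such that
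\[
\Law(y,\xi')\ll\mu\otimes\Law(\xi),\qquad \Law(x_t)=\rho,
\]
and $d(x_t,\Phi_t(y,\xi'))\to0$ in probability as $t\to\infty$. Then $\rho\ll\mu$.
\end{lemma}

\begin{proof}
Let $D$ be the density of $\Law(y,\xi')$ with respect to $Q=\mu\otimes\Law(\xi)$. Let $K$ be a closed set with $\mu(K)=0$, and let $K_r$ be its $r$-neighbourhood. By invariance, $Q(\Phi_t\in K_r)=\mu(K_r)$. Since $\rho(K)=\PP(x_t\in K)$ for every $t$, we have for all $r,M>0$
\[
\rho(K)\le\limsup_{t\to\infty}\PP\big(\Phi_t(y,\xi')\in K_r\big)
=\limsup_{t\to\infty}\int_{\{\Phi_t\in K_r\}}D\,dQ
\le M\mu(K_r)+\int_{\{D>M\}}D\,dQ .
\]
Letting $r\to0$ and then $M\to\infty$ gives $\rho(K)=0$. The claim follows from the inner regularity of $\rho$.
\end{proof}

\subsection{Two standard facts}

We include the proofs for completeness.

\begin{lemma}\label{girsanov}
Let $y$ be $\cF_0$-measurable, and let $h$ be progressively measurable with $\int_0^\infty\|h\|_{L^2}^2\,dt<\infty$ a.s. Then $\Law(y,\xi+h)\ll\Law(y)\otimes\Law(\xi)$.
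\end{lemma}

\begin{proof}
Let $h_M(t)=h(t)$ if $\int_0^t\|h\|_{L^2}^2<M$, and $h_M(t)=0$ otherwise. By Novikov's criterion,
\[
d\PP_M=\exp\Big(-\int_0^\infty\langle h_M,dB\rangle-\frac12\int_0^\infty\|h_M\|_{L^2}^2\,dt\Big)\,d\PP
\]
is a probability measure, equivalent to $\PP$ and equal to it on $\cF_0$. By Girsanov's theorem \cite[Theorem 10.14]{DZ}, the law of $(y,\xi+h_M)$ under $\PP_M$ is $\Law(y)\otimes\Law(\xi)$. Thus $(y,\xi+h_M)$ avoids any given null set of this product measure, $\PP$-almost surely. Finally, almost surely $h=h_M$ for some integer $M$.
\end{proof}

\begin{lemma}\label{pieces}
Let $\mu,\rho$ be invariant probability measures.
\begin{enumerate}
\item[(i)] The measures $(\mu-\rho)^+$ and $(\mu-\rho)^-$ are invariant.
\item[(ii)] If $P_t\one_E=\one_E$ holds $\rho$-a.e.\ for all $t$, then $\one_E\rho$ is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
A measure $\nu\le\rho$ sends no mass to $\infty$, so $P_t^*\nu\le\nu$ implies $P_t^*\nu=\nu$. For $\nu=\mu\wedge\rho$ the inequality holds because $P_t^*\nu\le\mu$ and $P_t^*\nu\le\rho$. This gives (i), since the two measures are $\mu-\nu$ and $\rho-\nu$. For $\nu=\one_E\rho$ it holds because $P_t^*\nu\le\rho$ and $P_t^*\nu(E^c)=\int_EP_t\one_{E^c}\,d\rho=0$.
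\end{proof}

\section{The hyperbolic $P(\Phi)_2$-model}

\subsection{The Gibbs measure and Wick powers}\label{sec:wick}

Let $\rho_0$ be the centred Gaussian measure on $\cH^{-\eps}$ under which $u$ and $u_t$ are independent, with covariances $(1-\Delta)^{-1}$ and $1$. For real $N\ge1$, let $\pi_N$ be the projection onto the frequencies $|n|_\infty\le N$. By Plancherel's theorem,
\begin{equation}\label{bernstein}
\|(1-\pi_N)f\|_{H^{-\eps}}\le N^{-\eps/2}\|f\|_{H^{-\eps/2}},\qquad
\|\pi_Nf\|_{L^2}\le2N^{\eps/2}\|f\|_{H^{-\eps/2}}.
\end{equation}
Define the Hermite polynomials by $e^{sx-\sigma^2s^2/2}=\sum_j\frac{s^j}{j!}H_j(x;\sigma^2)$, and let $\sigma_N^2$ be the variance of $\pi_Nu(x)$ under $\rho_0$. We set
\begin{equation}\label{wickdef}
\wick{u^j}=\lim_{N\to\infty}H_j(\pi_Nu;\sigma_N^2)
\end{equation}
whenever the limit, taken along dyadic $N$, exists in $H^{-\eps}$. The definition extends to polynomials by linearity. The norm of an undefined Wick polynomial is $+\infty$. We write $\|f\|_{W^{s,q}}=\|(1-\Delta)^{s/2}f\|_{L^q}$.

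\begin{proposition}[{\cite[Lemma 2.3]{GKOT}, \cite[Theorem V.7]{Simon}}]\label{gauss}
For every $j\ge0$ and $\delta>0$, the limit \eqref{wickdef} exists in $W^{-\delta,\infty}$ for $\rho_0$-a.e.\ $\bu$. The functions $\|\wick{u^j}\|_{W^{-\delta,\infty}}$ and $\exp(-\int_{\T^2}\wick{P(u)})$ have finite moments of all orders under $\rho_0$.\footnote{The cutoff in \cite{GKOT} is a disc rather than a square. This is immaterial: $H_j(\pi_Nu;\sigma_N^2)$ is the conditional expectation of the limit given $\pi_Nu$, so martingale convergence applies.}
\end{proposition}

The Gibbs measure is $d\rho=Z^{-1}\exp(-\int_{\T^2}\wick{P(u)})\,d\rho_0$. By Cauchy--Schwarz, the norms $\|\wick{u^j}\|_{W^{-\delta,\infty}}$ also have all moments under $\rho$. In particular, $\rho\in\Wp$. We need one estimate on the nonlinearity, of the kind used in the local theory.

\begin{lemma}\label{lipschitz}
There are Borel maps $A:H^{-\eps}\to[1,\infty)$ and $F:H^{-\eps}\times H^{1-\eps}\to H^{-\eps/2}$, with $\int A(u)^4\,d\rho<\infty$ and $F(u,0)=0$, such that
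\begin{equation}\label{lip}
\|F(u,w)-F(u,w')\|_{H^{-\eps/2}}\le A(u)R^{2k-2}\|w-w'\|_{H^{1-\eps}}
\end{equation}
whenever $R\ge\max(1,\|w\|_{H^{1-\eps}},\|w'\|_{H^{1-\eps}})$, and such that for $\rho$-a.e.\ $\bu$,
\begin{equation}\label{expansion}
\wick{p(u+w)}=\wick{p(u)}+F(u,w)\qquad\text{for all }w\in H^{1-\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\frac\eps{2k}$ and $q=\frac2{\eps+\delta}$. Then $H^{1-\eps}\subset W^{\delta,q}$ by Sobolev embedding, and $\frac{2k-1}q<\frac12$ because $\eps\le\frac1{2k}$. The fractional Leibniz rule \cite{BOZ} gives $\|fg\|_{W^{\delta,c}}\lesssim\|f\|_{W^{\delta,a}}\|g\|_{W^{\delta,b}}$ for $a,b,c\in(1,\infty)$ with $\frac1c=\frac1a+\frac1b$. Hence, for $1\le j\le2k-1$ and $\frac1r=\frac12+\frac jq<1$,
\[
\|\phi\,w_1\cdots w_j\|_{W^{\delta,r}}\lesssim\|\phi\|_{H^\delta}\prod_{i=1}^j\|w_i\|_{H^{1-\eps}}.
\]
By duality, and since $\delta\le\eps/2$,
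\begin{equation}\label{product}
\|f\,w_1\cdots w_j\|_{H^{-\eps/2}}\lesssim\|f\|_{W^{-\delta,\infty}}\prod_{i=1}^j\|w_i\|_{H^{1-\eps}}.
\end{equation}
Let $G$ be the set of $u$ for which \eqref{wickdef} converges in $W^{-\delta,\infty}$ for all $j\le2k-1$. It is Borel and has full measure. For $u\in G$, set
\[
F(u,w)=\sum_{j=1}^{2k-1}\frac1{j!}\,\wick{p^{(j)}(u)}\,w^j,\qquad
A(u)=1+C\sum_{j=1}^{2k-1}\|\wick{p^{(j)}(u)}\|_{W^{-\delta,\infty}},
\]
and let $F=0$, $A=1$ for $u\notin G$. If $C$ is large, \eqref{lip} follows from \eqref{product}. For \eqref{expansion}, apply the identity $H_m(x+y;\sigma_N^2)=\sum_j\binom mjH_{m-j}(x;\sigma_N^2)y^j$ with $x=\pi_Nu$ and $y=\pi_Nw$, and pass to the limit using \eqref{product}.
\end{proof}

\subsection{Local and global theory}\label{sec:flow}

Let $S(t)$ be the propagator of $u_{tt}+u_t+(1-\Delta)u=0$, and let
\[
\cI[f](t)=\int_0^tS(t-s)\big(0,f(s)\big)\,ds .
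\]
Each Fourier mode is a damped oscillator with exponents $-\frac12\pm i(\frac34+|n|^2)^{1/2}$. Thus, for some $C_0\ge1$ and every $\alpha\in\R$,
\begin{equation}\label{linear}
\|S(t)\|_{\cH^\alpha\to\cH^\alpha}\le C_0e^{-t/2},\qquad
\|\cI[f](t)\|_{\cH^{1-\eps}}\le C_0\int_0^te^{-(t-s)/2}\|f(s)\|_{H^{-\eps}}\,ds .
\end{equation}
The stochastic convolution $\cI[\xi]$ is defined pathwise, by integrating by parts in each Fourier mode, so that $\cI[\xi+h]=\cI[\xi]+\cI[h]$. It belongs to $C(\R_+;\cH^{-\eps})$ a.s. The linear evolution $S(t)\bu_0+\sqrt2\,\cI[\xi](t)$ preserves $\rho_0$, which is the product of the Gibbs laws of these oscillators.

A \emph{solution} on $[0,T]$ with data $(\bu_0,\xi)$ is a path $\bu\in C([0,T];\cH^{-\eps})$ such that $\wick{p(u)}\in L^1([0,T];H^{-\eps})$ and
\begin{equation}\label{duhamel}
\bu(t)=S(t)\bu_0+\cI\big[\sqrt2\,\xi-\wick{p(u)}\big](t).
\end{equation}
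In particular, $\bu$ is the linear evolution plus a remainder in $C([0,T];\cH^{1-\eps})$.

As in \cite{T}, let $\Gamma$ be the set of $\bu_0$ for which the Wick powers of the linear evolution almost surely have the regularity required by the local theory: the $j$-th power lies in $L^2_{\rm loc}(\R_+;W^{-\eps,4(2k-1)/j})$ for $1\le j\le2k-1$. We set $\Phi_t(\bu_0,\xi)=\bu(t)$ if $\bu_0\in\Gamma$ and a solution exists on $[0,t]$, and $\Phi_t(\bu_0,\xi)=\infty$ otherwise.

\begin{theorem}[{\cite[Theorem 1.1]{GKO}, \cite[Proposition 4.1 and Theorem 1.7]{GKOT}}]\label{wp}
Let $0<\eps\le\eps_k$.
\begin{enumerate}
\item[(i)] For $\bu_0\in\Gamma$ and a.e.\ $\xi$, there is at most one solution with data $(\bu_0,\xi)$ on each interval $[0,T]$.
\item[(ii)] For $\rho$-a.e.\ $\bu_0$, we have $\bu_0\in\Gamma$ and the solution is a.s.\ global. The measure $\rho$ is invariant.
\end{enumerate}
\end{theorem}

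These references are written for monomial $p$. Lower order terms do not affect their proofs, and the general form is also the starting point of \cite{T}. Since solutions are obtained from the limits \eqref{wickdef} by Picard iteration, $\Phi_t$ is Borel and adapted. We are therefore in the setting of Section \ref{sec:abstract}, with $X=\cH^{-\eps}$. By the definition of $\Phi_t$, every invariant measure $\mu$ is concentrated on $\Gamma$, and for $\mu$-a.e.\ $\bu_0$ the solution is a.s.\ global.

\subsection{The Girsanov shift}

\begin{proposition}\label{shift}
Let $\bx,\by$ be $\cF_0$-measurable, with $\Law(\bx)=\rho$ and $\by-\bx\in\cH^{1-\eps}$ a.s. Let $\bu(t)=\Phi_t(\bx,\xi)$. There are progressively measurable processes $\bw$ and $h$ such that, almost surely,
\begin{enumerate}
\item[(i)] $\|\bw(t)\|_{\cH^{1-\eps}}\to0$ as $t\to\infty$;
\item[(ii)] $\int_0^\infty\|h(t)\|_{L^2}^2\,dt<\infty$;
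\item[(iii)] $\bu+\bw$ is a global solution with data $(\by,\xi+h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We leave the high frequencies of $F$ in the equation for $\bw$, where the damping dominates them, and put the low frequencies into $h$. Set
\[
R=1+2C_0\|\by-\bx\|_{\cH^{1-\eps}},\qquad L(t)=A(u(t))R^{2k-2},\qquad N(t)=\big(8C_0L(t)\big)^{2/\eps}.
\]
By \eqref{bernstein} and \eqref{lip}, the map $w\mapsto(1-\pi_{N(t)})F(u(t),w)$ is Lipschitz from the ball of radius $R$ in $H^{1-\eps}$ to $H^{-\eps}$, with constant $N(t)^{-\eps/2}L(t)=\frac1{8C_0}$.

Fix a realisation. On the set of $\bw\in C(\R_+;\cH^{1-\eps})$ with $\|\bw\|_*:=\sup_{t\ge0}e^{t/4}\|\bw(t)\|_{\cH^{1-\eps}}\le R$, consider the map
\[
\cT\bw(t)=S(t)(\by-\bx)-\cI\big[(1-\pi_{N(\cdot)})F(u,w)\big](t).
\]
By \eqref{linear}, we have $\|\cT0\|_*\le R/2$ and
\[
\|\cT\bw-\cT\bw'\|_*\le\frac18\Big(\sup_{t\ge0}\int_0^te^{-(t-s)/4}\,ds\Big)\|\bw-\bw'\|_*=\frac12\|\bw-\bw'\|_* .
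\]
So $\cT$ is a contraction of this set into itself. Its fixed point $\bw$ satisfies (i). It is continuous, and it is adapted because the iterates $\cT^n0$ are.

Define the progressively measurable process
\[
h(t)=\tfrac1{\sqrt2}\,\pi_{N(t)}F(u(t),w(t)).
\]
By \eqref{bernstein} and \eqref{lip} again,
\[
\|h(t)\|_{L^2}\lesssim N(t)^{\eps/2}L(t)\|w(t)\|_{H^{1-\eps}}\lesssim R^{4k-3}A(u(t))^2e^{-t/4}.
\]
This gives (ii), since $R<\infty$ a.s.\ and, by invariance of $\rho$,
\[
\E\int_0^\infty A(u(t))^4e^{-t/2}\,dt=2\int A(u)^4\,d\rho<\infty .
\]

Finally, the equation $\bw=\cT\bw$ reads
\begin{equation}\label{weq}
\bw(t)=S(t)(\by-\bx)+\cI\big[\sqrt2\,h-F(u,w)\big](t).
\end{equation}
Here $F(u,w)\in L^1_{\rm loc}(\R_+;H^{-\eps})$, as it differs from $\sqrt2\,h$ by a bounded function. By invariance of $\rho$ and Fubini's theorem, almost surely \eqref{expansion} holds at $u(t)$ for a.e.\ $t$. Adding \eqref{weq} to the equation \eqref{duhamel} for $\bu$ therefore gives (iii).
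\end{proof}

\subsection{Choice of the initial data}

This is the only step that uses the moment condition.

\begin{proposition}\label{data}
Let $\mu\in\Wp$ be invariant. There is a random pair $(\bx,\by)$ in $\cH^{-\eps}\times\cH^{-\eps}$ such that $\Law(\bx)=\rho$, $\Law(\by)\ll\mu$, and $\by-\bx\in\cH^{1-\eps}$ a.s.
\end{proposition}

\begin{proof}
Take $\bz_0$ with law $\rho_0$ and $\bu_0$ with law $\mu$, independent of $\xi$. Let $\bz(t)=S(t)\bz_0+\sqrt2\,\cI[\xi](t)$ and $\bu(t)=\Phi_t(\bu_0,\xi)$. The laws of $(\bz(t),\bu(t))$ have the fixed marginals $\rho_0$ and $\mu$, so they are tight. Let $\gamma$ be a weak limit along a sequence $t_n\to\infty$. It has the same marginals.

By \eqref{duhamel},
\[
\bu(t)-\bz(t)=S(t)(\bu_0-\bz_0)-\cI[\wick{p(u)}](t).
\]
The first term tends to $0$ in $\cH^{-\eps}$. For the second, \eqref{linear} and the invariance of $\mu$ give
\[
\E\big\|\cI[\wick{p(u)}](t)\big\|_{\cH^{1-\eps}}\le2C_0\int\|\wick{p(u)}\|_{H^{-\eps}}\,d\mu=:C_\mu<\infty .
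\]
The function $f_N(\bx,\by)=N\wedge\|\pi_N(\by-\bx)\|_{\cH^{1-\eps}}$ is bounded and continuous on $\cH^{-\eps}\times\cH^{-\eps}$. Therefore
\[
\int f_N\,d\gamma\le C_\mu+\lim_{n\to\infty}\E\Big[N\wedge\|\pi_NS(t_n)(\bu_0-\bz_0)\|_{\cH^{1-\eps}}\Big]=C_\mu .
\]
By monotone convergence as $N\to\infty$, we get $\by-\bx\in\cH^{1-\eps}$ for $\gamma$-a.e.\ $(\bx,\by)$. A pair with law $\frac{d\rho}{d\rho_0}(\bx)\,d\gamma(\bx,\by)$ then has the three required properties.
\end{proof}

\subsection{Ergodicity and conditional uniqueness}

\begin{proof}[Proof of \eqref{key}]
Let $\mu\in\Wp$ be invariant. Take $(\bx,\by)$ as in Proposition \ref{data} and a white noise $\xi$ independent of this pair. Let $(\cF_t)$ be the completed filtration generated by $(\bx,\by)$ and by the noise up to time $t$. Let $\bu,\bw,h$ be as in Proposition \ref{shift}. By Lemma \ref{girsanov},
\[
\Law(\by,\xi+h)\ll\Law(\by)\otimes\Law(\xi)\ll\mu\otimes\Law(\xi).
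\]
Since $\mu(\Gamma)=1$, Theorem \ref{wp}(i) shows that for $\mu\otimes\Law(\xi)$-a.e.\ data, every solution is given by the flow. The same then holds almost surely for the data $(\by,\xi+h)$, so
\[
\Phi_t(\by,\xi+h)=\bu(t)+\bw(t).
\]
Here $\bu(t)$ has law $\rho$, and $\bw(t)\to0$ in $\cH^{-\eps}$ a.s. Lemma \ref{criterion} yields $\rho\ll\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $\rho$ is invariant and belongs to $\Wp$.

Suppose that $\rho(E)>0$ and that $P_t\one_E=\one_E$ holds $\rho$-a.e.\ for all $t$. The measure $\rho(E)^{-1}\one_E\rho$ belongs to $\Wp$, and it is invariant by Lemma \ref{pieces}(ii). It gives no mass to $E^c$, so $\rho(E^c)=0$ by \eqref{key}. Thus $\rho$ is ergodic.

Now suppose that $\mu\in\Wp$ is invariant and $\mu\ne\rho$. The measures $(\mu-\rho)^+\le\mu$ and $(\mu-\rho)^-\le\rho$ are nonzero and mutually singular, and they are invariant by Lemma \ref{pieces}(i). Once normalised, both belong to $\Wp$. By \eqref{key}, the probability measure $\rho$ is absolutely continuous with respect to two mutually singular measures, which is impossible.
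\end{proof}

\end{document}
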